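# ASYMPTOTIC SUFFICIENCY OF THE MAXIMUM LIKELIHOOD ESTIMATOR IN THE CURRENT STATUS MODEL

Claude

*Autonomous unpublished manuscript*

In the current status model, smooth estimators can be computed either from the observations or from the nonparametric maximum likelihood estimator (MLE). We determine when the second route loses information. Over Hölder classes of strictly increasing distribution functions with smoothness $\beta$, the MLE is asymptotically sufficient in the sense of Le Cam if and only if $\beta>3/2$. Above this threshold, a complete sample can be generated from the MLE with an error that vanishes in total variation. The deficiency is $n^{1/2-\beta/3+o(1)}$ for $3/2\le\beta\le2$, and tends to one for $\beta<3/2$. The stronger property that the conditional distribution of the data given the MLE is asymptotically free of the parameter holds if and only if $\beta>7/4$. We also show that the Grenander estimator is asymptotically sufficient for $\beta>3/2$.

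## 1. Introduction.

In a regular parametric model, the maximum likelihood estimator is asymptotically sufficient [Wald (1943), Le Cam (1956)]. A statistician who keeps this estimator and discards the data loses nothing in the limit, whatever question is asked afterwards.

For nonparametric maximum likelihood under a shape constraint, the situation looks quite different. In the *current status model*, one observes an inspection time $T$ and whether an event time $X$ has occurred by then. The MLE of the distribution function of $X$ is a step function that converges at rate $n^{1/3}$ [Groeneboom and Wellner (1992)]. This rate does not improve when the distribution function is smoother, although the optimal rate does.

Groeneboom, Jongbloed and Witte (2010) compare two ways of exploiting smoothness. Their maximum smoothed likelihood estimator (MSLE) smooths the observations before maximizing the likelihood. Their smoothed maximum likelihood estimator (SMLE) uses the observations only through the MLE. The two turn out to have the same rate and asymptotic variance, and neither dominates the other. Mammen (1991) and van der Vaart and van der Laan (2003) make related comparisons in regression and density estimation. See Groeneboom and Jongbloed (2014) and Lopuhaä and Musta (2019) for later developments. Behind these comparisons lies a question that does not refer to any particular smoother. Is there any statistical problem in which one does worse by starting from the MLE?

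The closest general results are of the type proved by Kiefer and Wolfowitz (1976). They state that a cumulative sum diagram and its convex minorant differ by about $n^{-2/3}$. Durot and Lopuhaä (2014) prove this in a general setting and apply it to smoothed estimators, and Söhl (2015) obtains uniform central limit theorems for the Grenander estimator. Such results transfer limit theorems for statistics that depend on the diagram in a sufficiently continuous way. They do not imply sufficiency. In fact, the Kiefer–Wolfowitz bound holds in all the classes considered below, including those in which the loss of information is as large as it can be.

In this paper, we answer the question for all decision problems with bounded loss. The deficiency of the MLE, in the sense of Le Cam (1964), tends to zero exactly when the smoothness $\beta$ exceeds $3/2$. Every estimator, test or confidence band then has a randomized counterpart that is computed from the MLE and has asymptotically the same distribution. For $\beta<3/2$, there are hypotheses that the data separate almost perfectly and the MLE hardly separates at all.

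Sufficiency can also be defined by asking that the conditional distribution of the data be free of the parameter. The asymptotic versions of the two definitions are not the same [compare Le Cam (1974) and Mammen (1986)]. For the MLE they have different thresholds: the conditional version holds exactly when $\beta>7/4$. We are not aware of earlier results on either form of asymptotic sufficiency for an estimator with cube root asymptotics.

The paper is organized as follows. Section 2 describes the model and the two measures of information loss. In Section 3, we state the main theorem and construct the randomization that generates a sample from the MLE. Section 4 treats the conditional distribution of the data, which we estimate by means of the SMLE. The lower bounds are proved in Section 5, and Section 6 contains a discussion. Proofs of the technical lemmas are collected in the Appendix.

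## 2. The current status model.

Let $X_1,\dots,X_n$ be i.i.d. with distribution function $F$. Independently, let $T_1,\dots,T_n$ be i.i.d. with distribution function $G$ and density $g$, and put $\Delta_i=1_{\{X_i\le T_i\}}$. We assume that the inspections take place in a compact interval inside the support of $F$, and we rescale this interval to $[0,1]$. Fix $L\ge4$ and $1<\beta\le2$. Let $\mathcal F_\beta$ and $\mathcal G$ be the classes of all $F$ and $g$ satisfying the following conditions on $[0,1]$.

(F.1) $L^{-1}\le F\le1-L^{-1}$, and $F$ has a derivative $f$ with $L^{-1}\le f\le L$ and $|f(s)-f(t)|\le L|s-t|^{\beta-1}$.

(G.1) $g$ is a density on $[0,1]$ with $L^{-1}\le g\le L$ and $|g(s)-g(t)|\le L|s-t|$.

We order the observations by inspection time and write $P_{F,g}$ for the law of $(T_{(i)},\Delta_{(i)})_{i\le n}$. The value of the MLE $\hat F_n$ at $T_{(i)}$ is the left slope at $i$ of the greatest convex minorant of the points $(k,\sum_{j\le k}\Delta_{(j)})$, $0\le k\le n$. Equivalently,

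$$\hat F_n(T_{(i)})=\max_{k\le i}\min_{l\ge i}\frac{\Delta_{(k)}+\dots+\Delta_{(l)}}{l-k+1}.\tag{2.1}$$

It is extended to a right-continuous step function that vanishes before $T_{(1)}$. Let $\mathbb G_n$ be the empirical distribution of the $T_i$, whose law does not depend on $F$, and put $S_n=(\hat F_n,\mathbb G_n)$.

Write $\|P-Q\|=\sup_A|P(A)-Q(A)|$, and let $P^S$ be the law of a statistic $S$ under $P$. We consider the *deficiencies*

$$\delta_n(g)=\inf_{\mathcal K}\sup_{F\in\mathcal F_\beta}\|\mathcal KP_{F,g}^{\hat F_n}-P_{F,g}\|,\qquad
\delta_n=\inf_{\mathcal K}\sup_{F\in\mathcal F_\beta,\,g\in\mathcal G}\|\mathcal KP_{F,g}^{S_n}-P_{F,g}\|,\tag{2.2}$$

where $\mathcal K$ ranges over Markov kernels. In the first, $g$ is known and only the MLE is kept. In the second, $g$ is unknown and the inspection times are kept as well. Applying a decision rule to the output of $\mathcal K$ changes its risk, for any loss with values in $[0,1]$, by at most the distance in (2.2).

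The conditional law $P_F(\cdot\mid S_n)$ of the data given $S_n$ does not depend on $g$. Following Le Cam (1974), we measure its dependence on $F$ by a version of the *insufficiency*,

$$\iota_n=\inf_Q\sup_{F\in\mathcal F_\beta,\,g\in\mathcal G}\mathrm E_{F,g}\|P_F(\cdot\mid S_n)-Q(\cdot\mid S_n)\|.\tag{2.3}$$

Clearly $\delta_n\le\iota_n$.

Throughout, $n$ is large, $\ell=\log n$, and $\gamma>0$ is an arbitrarily small fixed number. We write $O_*(a_n)$ for a quantity bounded in absolute value by $Cn^{c\gamma}a_n$. Here $c$ is an absolute constant, and $C$ depends only on $L$, $\beta$ and $\gamma$. "With high probability" means with probability $1-O(1/n)$, uniformly in the parameters. We use repeatedly that total variation is bounded by Hellinger distance, and that squared Hellinger distance is subadditive over products.

## 3. Asymptotic sufficiency of the MLE.

Put $r_n=n^{1/2-\beta/3}$, and note that $r_n\ge n^{-1/6}$. Our main result is the following.

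THEOREM 3.1. *Let $d_n$ be either $\delta_n$ or $\delta_n(g)$, for any $g\in\mathcal G$.*

(i) *If $3/2<\beta\le2$, then $d_n\le r_nn^{o(1)}$.*

(ii) *If $3/2\le\beta\le2$, then $\liminf d_n/r_n>0$.*

(iii) *If $1<\beta<3/2$, then $d_n\to1$.*

*In particular, $d_n\to0$ if and only if $\beta>3/2$.*

Parts (ii) and (iii) are proved in Section 5. For part (i), we first consider deterministic points $0<u_1<\dots<u_n\le1$ whose empirical measure $\mathbb U_n$ satisfies the following condition.

(D.1) For every interval $I\subset[0,1]$, of length $|I|$, we have $\big|\mathbb U_n(I)-|I|\big|\le\ell^2\sqrt{(|I|\vee n^{-1})/n}$.

Let $p\in\mathcal F_\beta$, let the responses $\Delta_i$ be independent Bernoulli variables with means $p(u_i)$, and let $\hat p$ be the MLE based on the pairs $(u_i,\Delta_i)$. Define

$$\Psi(x)=2\arcsin\sqrt x,\qquad\sigma=\sqrt{p(1-p)},\qquad\theta=\Psi\circ p,$$

so that $\Psi'(p)=1/\sigma$ and $\theta'=p'/\sigma$.

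THEOREM 3.2. *Let $3/2<\beta\le2$. There is a Markov kernel, depending only on $n$ and $\gamma$, that transforms the function $\hat p$ into a process whose law is within $O_*(r_n)$ in total variation of the law of*

$$\int_0^t\theta(u)\,du+n^{-1/2}W(t),\qquad0\le t\le1,\tag{3.1}$$

*where $W$ is standard Brownian motion. The bound is uniform in $p\in\mathcal F_\beta$ and in designs satisfying* (D.1).

The idea is to read off the integral of $\hat p$ on a grid slightly coarser than $n^{-1/3}$. At the grid points, taking the convex minorant causes errors that are nearly independent. These errors are not Gaussian, and their laws depend on the unknown slope of $p$. We add noise chosen to make each error Gaussian, using slope estimates taken from neighboring parts of $\hat p$. A linear transformation then removes the effect of this noise.

To make this precise, let

$$w=n^{-1/3+\gamma},\quad v=n^{-1/3+2\gamma},\quad m=\lceil n^{1/3-4\gamma}\rceil,\quad R=\lceil1/\gamma\rceil,$$

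$$\tau=(nm)^{-1/2},\qquad\lambda=(nw^3)^{1/2}=n^{3\gamma/2},\qquad\varepsilon_n=n^{-(1+\beta)/3}.$$

Then

$$\varepsilon_n\ge1/n,\qquad\sqrt m\,\varepsilon_n/\tau=O_*(r_n),\qquad\sqrt m\,\lambda\varepsilon_n/v^2=O_*(r_n).\tag{3.2}$$

Put $x_j=j/m$. We call $I_j=(x_{j-1},x_j]$ a *bin* and divide it into three equal *thirds*, of which $A_j$ is the middle one. The *sites* are the points $y_{j,k}=x_j+kv$, for $1\le j<m$ and $0\le k\le3R+3$. We use $\hat p$ only through the statistics

$$Y(I)=|I|\,\Psi\Big(|I|^{-1}\int_I\hat p(u)\,du\Big).$$

For a bounded function $z$ on $[-w,w]$, let

$$\Gamma(z)=\sup_{|a|\le w}\inf_{|u|\le w}\{z(u)-au\}.$$

The functional $\Gamma$ is 1-Lipschitz in the supremum norm and commutes with the addition of constants. It vanishes at $z(u)=bu^2/2$ for $b\ge0$.

Given a Brownian motion $W$ and a site $y=y_{j,k}$, let $B_y(u)$, $|u|\le2w$, be the bridge obtained from $W(y+u)$ by subtracting its chord. With $b_j=\theta'(x_j)$, define

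$$\bar W(y)=\tfrac12\{W(y-2w)+W(y+2w)\},\qquad\xi(y)=\Gamma\big(\tfrac12b_ju^2+n^{-1/2}B_y(u)\big).\tag{3.3}$$

Thus $W(y)=\bar W(y)+B_y(0)$ and $|\xi(y)|\le n^{-1/2}\|B_y\|_\infty$. At $y=0$ and $y=1$, we put $\bar W=W$ and $\xi=0$.

The proof of Theorem 3.2 rests on three lemmas, which are proved in the Appendix.

LEMMA 3.3. *A Brownian motion $W$ can be constructed jointly with the responses so that the following hold.*

(a) *The $3m$ pairs formed by the responses in a third and the increments of $W$ on that third are independent.*

(b) *With high probability, whenever $(y,z]$ is a bin or an interval $(y_{j,k},y_{j,k+1}]$,*

$$Y((y,z])=\int_y^z\theta+n^{-1/2}\{\bar W(z)-\bar W(y)\}+\xi(z)-\xi(y)+O_*(\varepsilon_n).\tag{3.4}$$

(c) *With high probability, the remainders in (3.4) for $I_1,\dots,I_m$ equal variables $e_1,\dots,e_m$ with the following properties. Each $e_j$ is surely $O_*(\varepsilon_n)$, and is a function of the responses and of $W$ up to time $x_j+2w$.*

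The second lemma supplies the noise. It is obtained by making a signed deconvolution kernel positive. Signed kernels are used in a related way by Lou, Bresler and Pananjady (2024), for known error distributions. Here the error distribution depends on an unknown number $b$.

LEMMA 3.4. *There are probability densities $\nu[\mathbf a]$, $\mathbf a=(a_0,\dots,a_R)\in\mathbb R^{R+1}$, depending only on $n$ and $\gamma$, with the following properties.*

(a) *On the set $\mathcal B=\{\mathbf a:\lambda\max_l|a_l-a_0|\le1\}$, the Hellinger distance between $\nu[\mathbf a]$ and $\nu[\mathbf a']$ is at most $C\lambda|\mathbf a-\mathbf a'|$.*

(b) *Let $\xi$ be distributed as in (3.3), with slope $b\ge0$. Let $\mathbf b^*$ be independent of $\xi$, with independent coordinates satisfying*

$$\mathrm Eb_l^*=b,\qquad(\mathrm E|b_l^*-b|^q)^{1/q}\le C_qn^{-3\gamma}\quad\text{for all }q\ge1.\tag{3.5}$$

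*If $V$ is drawn from $\nu[\mathbf b^*]$, then the law of $\xi/\tau+V$ is within $O(1/n)$ of $\mathcal N(0,1)$ in total variation.*

The third lemma adapts the isometries used to compare regression with white noise [see Reiß (2008)]. Let $\mathbf L$ be the symmetric $m\times m$ matrix with quadratic form $\sum_{j<m}(c_{j+1}-c_j)^2$.

LEMMA 3.5. *Let $0\le\kappa\le2$ be known. There is a Markov kernel, not depending on $p$, that transforms a normal vector with mean $(\int_{I_j}\theta)_{j\le m}$ and covariance $\tau^2(\mathbf I+\kappa\mathbf L)$ into a process within $O_*(r_n)$ of (3.1) in total variation.*

PROOF OF THEOREM 3.2. For $1\le j<m$ and $0\le l\le R$, compute

$$\hat b_{j,l}=v^{-2}\{Y((y_{j,3l+2},y_{j,3l+3}])-Y((y_{j,3l+1},y_{j,3l+2}])\}.$$

Given $\hat p$, draw independently $V_j$ from $\nu[\hat{\mathbf b}_j]$ for $j<m$, and $Z_1,\dots,Z_m$ from $\mathcal N(0,1)$. Put $N_0=0$, $N_j=V_j+Z_j$ for $1\le j<m$, and $N_m=m^{-1/2}Z_m$. Define

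$$\tilde Y_j=Y(I_j)+\tau(N_j-N_{j-1}),\qquad1\le j\le m.$$

We show in four steps that $\tilde Y$ is within $O_*(r_n)$ of a normal vector as in Lemma 3.5, which proves the theorem.

*Step 1.* Define

$$b^*_{j,l}=b_j+v^{-2}\nabla^2(n^{-1/2}\bar W+\xi),$$

where $\nabla^2$ is the second difference over the sites $y_{j,3l+1},y_{j,3l+2},y_{j,3l+3}$. The three values of $\xi$ have the same law, so $\mathrm Eb_{j,l}^*=b_j$. The second difference has $L_q$-norm $O(\sqrt{v/n})$, so (3.5) holds.

Adding an affine function to $W$ does not change $b_{j,l}^*$. It is therefore a function of the bridge of $W$ over $[y_{j,3l+1}-2w,\,y_{j,3l+3}+2w]$. These intervals and the intervals $[x_j-2w,x_j+2w]$ are all disjoint, and they avoid the middle thirds. Bridges over disjoint intervals are independent of each other and of the values of $W$ outside their interiors. Hence

$$\text{all }b^*_{j,l},\ \text{ all }\xi(x_j),\ \text{ and the vector }(\bar W(x_j))_{j\le m}\ \text{ are mutually independent.}\tag{3.6}$$

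By (3.4) and the Hölder continuity of $\theta'$, with high probability $\hat b_{j,l}-b^*_{j,l}=O_*(\varepsilon_n/v^2)$ for all $j$ and $l$. For small $\gamma$, this and (3.5) show that all $\hat{\mathbf b}_j$ and $\mathbf b_j^*$ lie in $\mathcal B$ with high probability. Condition on the responses and on $W$. By Lemma 3.4(a) and (3.2), drawing each $V_j$ from $\nu[\mathbf b_j^*]$ instead changes the law of $\tilde Y$ by $O_*(r_n)$. We make this change.

*Step 2.* Let $Y_j^*$ be the right-hand side of (3.4) for $I_j$, without the remainder, and let $e_0=0$. With high probability,

$$\tilde Y_j=Y_j^*+e_{j-1}+(\tau N_j+e_j)-(\tau N_{j-1}+e_{j-1}).$$

Given everything except $Z_1,\dots,Z_m$, the variables $\tau N_j+e_j$ are independent and normal. Their variances are $\tau^2$ for $j<m$ and $\tau^2/m$ for $j=m$. Removing the shifts $e_j$ from these variables costs $O_*(\sqrt m\,\varepsilon_n/\tau)=O_*(r_n)$. We are left with

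$$Y_j^*+e_{j-1}+\tau(N_j-N_{j-1}),\qquad1\le j\le m.\tag{3.7}$$

*Step 3.* The remainders have now been delayed by one bin, which makes them predictable. Let $\mathcal H_0$ be generated by all $V_j$ and $Z_j$, and by the responses and increments of $W$ on the outer thirds. Let $\mathcal H_j$ contain in addition the responses and increments on $A_1,\dots,A_j$. Put $s_j=e_{j-1}$ for $j<m$ and $s_m=e_{m-1}+\tau N_m$.

The $j$th coordinate of (3.7) equals $n^{-1/2}W(A_j)+s_j$ plus an $\mathcal H_0$-measurable term, where $W(A_j)$ denotes the increment over $A_j$. By Lemma 3.3, $s_j$ is $\mathcal H_{j-1}$-measurable. Also, $n^{-1/2}W(A_j)$ is $\mathcal N(0,\tau^2/3)$ and independent of $\mathcal H_{j-1}$.

Apply the chain rule and the convexity of the Kullback–Leibler divergence, conditionally on $\mathcal H_0$. The divergence of (3.7) from the same vector without the $s_j$ is at most

$$\frac3{2\tau^2}\sum_{j=1}^m\mathrm Es_j^2=O_*(r_n^2)+O(1/m)=O_*(r_n^2).$$

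By Pinsker's inequality, we may remove the $s_j$ at a cost $O_*(r_n)$.

*Step 4.* After subtracting $\int_0^{x_j}\theta$, the $j$th partial sum of the remaining vector is

$$n^{-1/2}\bar W(x_j)+\{\xi(x_j)+\tau V_j\}+\tau Z_j$$

for $j<m$, and $n^{-1/2}W(1)$ for $j=m$. By (3.6) and Lemma 3.4(b), the terms in braces can be replaced by independent $\mathcal N(0,\tau^2)$ variables, independent of the other terms, at a cost $O(m/n)$.

The resulting vector is normal. For $j<m$, we have $W(x_j)=\bar W(x_j)+B_{x_j}(0)$. The variables $B_{x_j}(0)$ have variance $w$, and are independent of each other and of the $\bar W(x_i)$. So the covariance of the vector is

$$\tau^2\mathbf I+(2\tau^2-w/n)\mathbf L=\tau^2(\mathbf I+\kappa\mathbf L),\qquad\kappa=2-wm\in[0,2].\qquad\square$$

To return from white noise to binary observations, we use the global equivalence theorem of Grama and Nussbaum (1998), in the Bernoulli case with smoothness one. It states the following. Let $p$ range over the functions with a given Lipschitz bound and values in a given compact subset of $(0,1)$. Then the Le Cam distance between (3.1) and independent Bernoulli variables with means $p(i/n)$, $i\le n$, is $O(n^{-1/6}\ell^C)$ for some $C$.

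Combining this with Theorem 3.2 gives a kernel $\mathcal K_n$, depending only on $n$, $\gamma$ and $L$. For any design satisfying (D.1), it transforms $\hat p$ into a binary vector whose law is within $O_*(r_n)$ of $\bigotimes_i\mathrm{Bernoulli}(p(i/n))$.

PROOF OF THEOREM 3.1(i). Let $U_{(1)}<\dots<U_{(n)}$ be uniform order statistics. Lemma A.3 provides, with high probability, an increasing bijection $H$ of $[0,1]$, determined by them, with two properties. First, $p=F\circ G^{-1}\circ H$ satisfies (F.1) with a larger constant depending only on $L$. We use $\mathcal K_n$ for that constant. Second, $\max_i|H(i/n)-U_{(i)}|=O_*(n^{-2/3})$, and hence

$$\Big\|\bigotimes_i\mathrm{Bernoulli}(p(i/n))-\bigotimes_i\mathrm{Bernoulli}\big(F(G^{-1}(U_{(i)}))\big)\Big\|=O_*(n^{-1/6}).\tag{3.8}$$

To bound $\delta_n$, apply $\mathcal K_n$ to the step function that takes the value $\hat F_n(T_{(i)})$ at $i/n$. Attach the resulting indicators to the $T_{(i)}$. This procedure does not use $g$. To analyze it, condition on the inspection times and take $U_{(i)}=G(T_{(i)})$. The step function is the MLE for the design $u_i=i/n$. Using (3.8) for both the input and the output shows that the error is $O_*(r_n)$.

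To bound $\delta_n(g)$, draw the $U_{(i)}$ independently of the data. By Lemma A.3, the design $u_i=H^{-1}(G(T_{(i)}))$ satisfies (D.1) with high probability. Given this design and $H$, the responses have means $p(u_i)$, and the corresponding MLE is $\hat F_n\circ G^{-1}\circ H$. This function can be computed without knowing the inspection times. Apply $\mathcal K_n$ to it and attach the resulting indicators to the times $G^{-1}(U_{(i)})$. By (3.8), the error is again $O_*(r_n)$.

Since $\gamma$ is arbitrarily small, (i) follows. $\square$

The construction also applies to the Grenander estimator, the MLE of a decreasing density.

COROLLARY 3.6. *Let $3/2<\beta\le2$. Consider samples of size $n$ from densities $f$ on $[0,1]$ such that $f$ and $-f'$ take values in $[L^{-1},L]$ and $|f'(s)-f'(t)|\le L|s-t|^{\beta-1}$. Over this class, the deficiency of the Grenander estimator with respect to the sample tends to zero.*

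PROOF. Reflect the interval, so that $f$ is increasing. Let $F$ be its distribution function and $\mathbb F_n$ the empirical distribution function. Let $\tilde p$ be the estimator multiplied by $1+n^{-1/2}Z$, where $Z$ is an independent standard normal variable.

By Komlós, Major and Tusnády (1975), $\mathbb F_n=F+n^{-1/2}B\circ F+O(\ell/n)$ uniformly, with high probability, for a Brownian bridge $B$. Hence $(1+n^{-1/2}Z)\mathbb F_n$ is within $O(\ell^2/n)$ of $F+n^{-1/2}(B\circ F+ZF)$. Multiplied by $n$, the increments of the latter process over the grid $i/n$ are independent $\mathcal N(p(i/n),p(i/n))$ variables. Here $p(u)=n\int_{u-1/n}^uf$, with $f$ extended linearly to the left. Let $\hat p$ be their isotonic regression. Taking convex minorants is a contraction in the supremum norm, so $\int_0^x(\tilde p-\hat p)=O(\ell^2/n)$ uniformly in $x$.

The proof of Theorem 3.2 applies to these normal responses, with $\sigma=\sqrt p$ and $\Psi(x)=2\sqrt{x\vee0}$. Indeed, the Bernoulli law enters only through (A.1) and the normal coupling in Lemma A.2, both of which hold here.

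Using $\tilde p$ instead of $\hat p$ changes $Y((y,z])$ by $\sigma(y)^{-1}\int_y^z(\tilde p-\hat p)+O_*(n^{-4/3})$. The resulting change in the $\hat b_{j,l}$ is covered by Step 1. By summation by parts, the partial sums of the $Y(I_j)$ change by $O_*(1/n)$, and these shifts are removed as in Step 2.

Since $p-f=O(1/n)$, we obtain (3.1) with $\theta=2\sqrt f$, up to $o(1)$ in total variation. This experiment is asymptotically equivalent to the sample over Hölder classes of smoothness greater than $1/2$ that are bounded away from zero [Nussbaum (1996)]. $\square$

## 4. The conditional distribution of the data given the MLE.

The sample generated in Section 3 need not have the same MLE as the original one. We now consider sampling from the conditional distribution.

Call a maximal set of indices on which $\hat F_n(T_{(i)})$ is constant a *block*. For $d\in\{0,1\}^n$, let

$$D_d(t)=\sum_{T_{(i)}\le t}\{d_i-\hat F_n(T_{(i)})\}.$$

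The vector $d$ has MLE $\hat F_n$ exactly when $D_d\ge0$ and $D_d$ vanishes at the end of every block. On the set of these vectors, define

$$Q_\psi(d\mid S_n)\propto\exp\Big\{-\int_0^1\psi(t)D_d(t)\,dt\Big\}.\tag{4.1}$$

Under $Q_\psi$ the blocks are independent, as in the excursion decomposition of Groeneboom (1983). Integration by parts in $\int\operatorname{logit}F\,dD_d$ shows that

$$P_F(\cdot\mid S_n)=Q_{\psi_F},\qquad\psi_F=\frac f{F(1-F)}\in[0,2L^2].$$

We estimate $\psi_F$ by means of the SMLE of Groeneboom, Jongbloed and Witte (2010). Let $k$ be a symmetric, twice continuously differentiable density on $\mathbb R$ with support $[-1,1]$, and let $k_h=h^{-1}k(\cdot/h)$ with $h=n^{-1/(2\beta+1)}$. On $[2h,1-2h]$, put

$$\hat F_n^{\rm SM}=k_h*\hat F_n,\qquad\hat f_n^{\rm SM}=(\hat F_n^{\rm SM})',\qquad\hat\psi=\frac{\hat f_n^{\rm SM}}{\hat F_n^{\rm SM}(1-\hat F_n^{\rm SM})}\wedge2L^2,$$

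with $0/0=0$. Extend $\hat\psi$ to $[0,1]$ by its values at $2h$ and $1-2h$.

THEOREM 4.1. *We have $\iota_n\to0$ if and only if $\beta>7/4$. For $\beta>7/4$, the choice $Q=Q_{\hat\psi}$ in (2.3) gives*

$$\iota_n\le n^{-(4\beta-7)/(12\beta+6)+o(1)}.$$

*For $\beta\le7/4$, $\liminf\iota_n>0$.*

PROOF OF THE UPPER BOUND. We apply Lemma A.1 to $u_i=G(T_{(i)})$ and $p=F\circ G^{-1}$. Adding part (iv) over adjacent intervals shows that, with high probability,

$$\sup_{|I|\le2h}\Big|\int_I(\hat F_n-F)\,dG\Big|=O_*\big(\sqrt{h/n}+n^{-2/3}\big)=O_*\big(\sqrt{h/n}\big).$$

The function $u\mapsto k_h'(t-u)/g(u)$ has total variation $O(h^{-2})$. Integration by parts therefore gives

$$\hat f_n^{\rm SM}-f=O_*\big((nh^3)^{-1/2}+h^{\beta-1}\big)=O_*(h^{\beta-1})$$

on $[2h,1-2h]$. By Lemma A.1(i), $\hat F_n^{\rm SM}-F=O(h)$ there. Together with Lemma A.1(ii), this shows that the following event, which is determined by $S_n$, has high probability:

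- $\|\hat\psi-\psi_F\|_\infty=O_*(h^{\beta-1})$;
- every block contains at most $nw$ indices and spans a time interval of length at most $Cw$.

We fix $S_n$ in this event.

Consider a block, and let $M$ be the maximum of $D_d$ on it. Under the uniform law on all binary sequences in the block with the prescribed sum, $P(M>x)\le n\exp\{-2x^2/(nw)\}$. This follows from the inequality of Hoeffding (1963) for sampling without replacement. Every such sequence has a cyclic shift for which $D_d\ge0$, obtained by starting just after a minimum. So the event $D_d\ge0$ has probability at least $1/n$, and

$$Q_0(M>x)\le n^2\exp\{-2x^2/(nw)\}.$$

For $0\le\psi\le2L^2$, the factor of (4.1) belonging to the block lies between $e^{-CwM}$ and $1$. Its $Q_0$-mean is thus at least $\frac12\exp(-Cw\ell\sqrt{nw})$. Consequently,

$$Q_\psi(M>x)\le2n^2\exp\{C\ell n^{3\gamma/2}-2x^2/(nw)\},$$

and $M^2$ has $Q_\psi$-mean $O_*(n^{2/3})$.

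Along the segment from $\psi_F$ to $\hat\psi$, the laws $Q_\psi$ form an exponential family with statistic $-\int(\hat\psi-\psi_F)D_d$. The blocks are independent, and the squares of their spans sum to at most $Cw$. The variance of the statistic is therefore

$$O_*\big(n^{2/3}w\|\hat\psi-\psi_F\|_\infty^2\big)=O_*(n^{1/3}h^{2\beta-2})$$

at every point of the segment. Total variation along a path is bounded by the integral of the square root of the Fisher information. Hence $\|Q_{\hat\psi}-Q_{\psi_F}\|=O_*(n^{1/6}h^{\beta-1})$, which is the stated bound. $\square$

The lower bound is proved in Section 5. The theorem has the following Bayesian interpretation.

COROLLARY 4.2. *The expected total variation distance between the posterior of $F$ given the data and the posterior given $S_n$ tends to zero, uniformly over $g\in\mathcal G$ and all priors on $\mathcal F_\beta$, if and only if $\beta>7/4$.*

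PROOF. Let $\bar P$ be the marginal law of the data. The expected distance equals $\mathrm E\|P_F(\cdot\mid S_n)-\bar P(\cdot\mid S_n)\|$. Indeed, both quantities equal the distance between the joint law of $F$ and the data and the law that makes them conditionally independent given $S_n$. By convexity and the triangle inequality, this is at most $2\iota_n$. For $\beta\le7/4$, use (5.3) below. $\square$

## 5. Lower bounds.

Both lower bounds use the fact that the MLE does not react to small rearrangements of the data at places where the cumulative sum diagram is far from its convex minorant. We express this through a statistic that is more informative than the MLE, but easier to analyze.

Let $\Delta_1,\dots,\Delta_n$ be independent Bernoulli variables with means $p_i\in[L^{-1},1-L^{-1}]$. For fixed $\epsilon>0$, put $N=\lfloor\epsilon n^{2/3}\rfloor$, and assume

$$|p_i-p_k|\le2L^2N/n\qquad\text{whenever }|i-k|\le N.\tag{5.1}$$

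The variables $\Delta_{(i)}$ satisfy this conditionally on the inspection times, provided that $\|\mathbb G_n-G\|_\infty\le\ell/\sqrt n$. We call such inspection times *typical*. By the Dvoretzky–Kiefer–Wolfowitz inequality, the others have probability $O(1/n)$.

Divide the indices into $\lfloor n/N\rfloor$ consecutive *cells* of size $N$ and a remainder. Let $\Lambda(k)=\sum_{i\le k}\Delta_i$. Let $\bar C$ be the greatest convex minorant of the points $(k,\Lambda(k))$ for which $k$ is a multiple of $N$. Given $A>0$, we say that a cell is

- *calm* if $\Lambda$ stays within $A\sqrt N$ of its chord over the cell;
- *far* if $\Lambda-\bar C>A\sqrt N$ at both ends of the cell;
- *hidden* if it is calm and far.

Let $S^+$ consist of all cell sums, the list of hidden cells, and all $\Delta_i$ outside the hidden cells.

On a hidden cell, $\Lambda>\bar C$. So the points in hidden cells play no role in the convex minorant of the full diagram, and $S^+$ determines the MLE. Given the cell sums, the cells are independent and it is known which of them are far. The rest of $S^+$ is then obtained from each cell separately. It follows that the cells are independent given $S^+$ as well.

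For each cell $c$, take numbers $|a_i|\le1$ with $\sum_{i\in c}a_i=0$, and let $X_c=\sum_{i\in c}a_i(\Delta_i-p_i)$. The variables $\mathrm E(X_c\mid S^+)$ are uncorrelated. To see this, note that they are independent given the cell sums, and that their conditional means are centered functions of different cell sums.

LEMMA 5.1. *For every $\eta>0$, there are $A$, $l_0$ and $\epsilon_0$, depending only on $\eta$ and $L$, with the following property. If $\epsilon\le\epsilon_0$ and $n\ge n_0(\epsilon,\eta,L)$, then*

$$P(c\text{ is not hidden})\le\eta,\qquad\mathrm E\{\mathrm E(X_c\mid S^+)\}^2\le\eta N$$

*for all cells except the first and last $l_0$.*

The proof is in the Appendix. Below, $F_0(t)=(1+t)/3$ on $[0,1]$. Since $L\ge4$, every sufficiently small perturbation of $\operatorname{logit}F_0$ in the Hölder norm of order $\beta$ gives an element of $\mathcal F_\beta$.

PROOF OF THEOREM 3.1(ii) AND (iii). It suffices to bound the deficiency of $S_n$ for fixed $g$, since this is no larger than either version of $d_n$. Given $\eta$, take $\epsilon\le\epsilon_0\wedge\sqrt\eta$. Let $\chi(t)=\sin(\epsilon^{-2}n^{1/3}t)$ and

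$$\operatorname{logit}F_s=\operatorname{logit}F_0+s\alpha\chi,\qquad0\le s\le1.$$

Then $F_s\in\mathcal F_\beta$ if $0<\alpha\le c_1\epsilon^{2\beta}n^{-\beta/3}$, for a small constant $c_1$. Write $P_s=P_{F_s,g}$.

Condition on typical inspection times. Over the time interval spanned by a cell, $\int\chi g=O(\epsilon^2n^{-1/3})$ and $\int\chi\,d(\mathbb G_n-G)=O(\epsilon^{-1}\ell n^{-1/2})$, both by integration by parts. So the mean $\bar\chi_c$ of the $\chi(T_{(i)})$ in a cell is $O(\epsilon)$.

The score for $s$ is $\alpha\sum_i\chi(T_{(i)})(\Delta_{(i)}-p_i)$. We apply Lemma 5.1 with $a_i=\{\chi(T_{(i)})-\bar\chi_c\}/2$. The cell means contribute a term of variance $O(\alpha^2\epsilon^2n)$ to the score. The exceptional cells and the remainder contribute a term of variance $o(\alpha^2n)$. Hence the conditional expectation of the score given $S^+$ has $L_2$-norm at most $C\sqrt\eta\,\alpha\sqrt n$. This conditional expectation is the score of $S^+$. Integrating over $s$ and then over the inspection times, we obtain

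$$\|P_s^{S_n}-P_0^{S_n}\|\le C\sqrt\eta\,\alpha\sqrt n+O(1/n),\tag{5.2}$$

where $C$ depends only on $L$.

With the full data, one can compute $X=n^{-1/2}\sum_i\chi(T_i)\{\Delta_i-F_0(T_i)\}$. There is a constant $c>0$, depending only on $L$, such that

$$\mathrm E_0X=0,\qquad\frac d{ds}\mathrm E_sX=\alpha\sqrt n\int\chi^2F_s(1-F_s)g\ge c\alpha\sqrt n,\qquad c\le\operatorname{Var}_sX\le1.$$

For (ii), take $\alpha=c_1\epsilon^{2\beta}n^{-\beta/3}$. Then $\alpha\sqrt n=c_1\epsilon^{2\beta}r_n\le1$. By the Berry–Esseen theorem,

$$\|P_1-P_0\|\ge P_1(X>0)-P_0(X>0)\ge c'\alpha\sqrt n-O(n^{-1/2}),$$

with $c'>0$ depending only on $L$. Kernels contract total variation, so $2d_n\ge\|P_1-P_0\|-\|P_1^{S_n}-P_0^{S_n}\|$. Choosing $\eta$ with $C\sqrt\eta\le c'/2$ proves (ii).

For (iii), fix an integer $J$ and take $\alpha=M/\sqrt n$. Since $\beta<3/2$, this choice is admissible for any fixed $M$ and $\epsilon$ when $n$ is large. By Chebyshev's inequality, we can choose $M$, depending only on $J$ and $L$, so that $X$ identifies $s\in\{1/J,2/J,\dots,1\}$ with error probability at most $1/J$. Next choose $\eta$ so that (5.2) is at most $1/J$. For any randomized rule based on $S_n$, the $J$ probabilities of correct identification then sum to at most $2$. Hence $d_n\ge1-3/J$ for large $n$. $\square$

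PROOF OF THE LOWER BOUND IN THEOREM 4.1. The classes $\mathcal F_\beta$ decrease in $\beta$, so we may take $\beta=7/4$. Let $g=1$, $J=\lceil n^{2/9}\rceil$ and $\alpha=c_1J^{-7/4}$. For $\omega\in\{0,1\}^J$, define

$$\operatorname{logit}F_\omega(t)=\operatorname{logit}F_0(t)+\alpha\omega_k\sin^2(\pi Jt),\qquad(k-1)/J\le t\le k/J.$$

For small $c_1$, all $F_\omega$ belong to $\mathcal F_{7/4}$. With $\omega$ uniformly distributed, we show that

$$\liminf_{n\to\infty}\ \inf_Q\ \mathrm E\|P_\omega(\cdot\mid S_n)-Q(\cdot\mid S_n)\|>0.\tag{5.3}$$

Draw $\omega'$ from the posterior of $\omega$ given $S_n$, using independent randomization. Put

$$\chi=\operatorname{logit}F_{\omega'}-\operatorname{logit}F_\omega,\qquad X=\sum_i\chi(T_{(i)})\Delta_{(i)}.$$

The density of $P_{\omega'}(\cdot\mid S_n)$ with respect to $P_\omega(\cdot\mid S_n)$ is $e^{X-x_0}$, where $x_0$ is a function of $(\omega,\omega',S_n)$. Suppose that (5.3) fails. Since $(\omega',S_n)$ and $(\omega,S_n)$ have the same law, the triangle inequality gives $\mathrm E|e^{X-x_0}-1|\to0$ along a subsequence. Along this subsequence,

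$$X-x_0\to0\quad\text{in probability}.\tag{5.4}$$

Changing one coordinate of $\omega$ gives a Kullback–Leibler divergence $O(n\alpha^2/J)=O(c_1^2)$ between the laws of the data. For small $c_1$, it follows that $P(\omega_k'\ne\omega_k)\ge1/3$ for every $k$. So with probability at least $1/9$, the two vectors differ in at least $J/4$ coordinates. In that case $|\chi'|\ge\alpha J$ on at least two thirds of each corresponding interval. Let $\bar T_c$ be the mean inspection time in cell $c$. Since $N/n=o(1/J)$, for typical inspection times we then have $|\chi'(\bar T_c)|\ge\alpha J$ for at least one eighth of the cells.

Now condition on $\omega$ and on typical inspection times. Apply Lemma 5.1 with $a_i=n(T_{(i)}-\bar T_c)/N$, for which $\sum_{i\in c}a_i^2\sim N/12$. Let $v_c=\operatorname{Var}(X_c\mid S^+)/N$. Suppose that $v_c<c_0$ and $|\mathrm E(X_c\mid S^+)|\le\sqrt{c_0N}$. Then $|X_c|\le3\sqrt{c_0N}$ with conditional probability at least $3/4$. By the lemma and the central limit theorem for $X_c$,

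$$P(v_c<c_0)\le\eta/c_0+C\sqrt{c_0}+o(1)$$

for the nonexceptional cells. Choose $c_0$, and then $\eta$, so that this bound is below $10^{-3}$. Markov's inequality shows that $v_c\ge c_0$ for at least $15/16$ of the cells, with probability at least $0.98$.

Combining the last two paragraphs gives an event of probability at least $1/12$ on which at least $1/16$ of the cells satisfy both $v_c\ge c_0$ and $|\chi'(\bar T_c)|\ge\alpha J$. This event is determined by $(\omega,\omega',\mathbb G_n,S^+)$, and we condition on these variables. The conditional law of the cells does not depend on $\omega'$, because $\omega'$ was generated from $S_n$.

Up to a constant, $X$ is now the sum over the hidden cells of the independent variables

$$\sum_{i\in c}\chi(T_{(i)})(\Delta_{(i)}-\bar\Delta_c),$$

where $\bar\Delta_c$ is the cell mean. Put $t_n=\alpha JN^{3/2}/n$, which is of order $n^{-1/6}$. Hidden cells are calm, so summation by parts bounds each of these variables by $O(t_n)$. Since $\chi'$ has Lipschitz constant $O(\alpha J^2)$, the same argument shows that each equals

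$$\chi'(\bar T_c)(N/n)X_c+\text{constant}+O(t_nJN/n).$$

The last term is $o(t_n)$. On the event above, the conditional variance of $X$ is therefore at least a constant times $t_n^2n/N$. This quantity is bounded away from zero.

By the Berry–Esseen theorem, on this event the conditional probability that $|X-x_0|\le x$ is at most $Cx+o(1)$. For small $x$, this contradicts (5.4). $\square$

## 6. Discussion.

The results distinguish three ranges of smoothness. For $\beta\le3/2$, there are decision problems in which the MLE is an inadequate summary of the data. For $3/2<\beta\le7/4$, every risk function attainable from the data is asymptotically attainable from the MLE, although the two posterior distributions may differ. For $\beta>7/4$, the posteriors agree as well, and the data can be resampled conditionally with the help of the SMLE.

Twice differentiable distribution functions, for which the MSLE and the SMLE were originally compared, lie above both thresholds. For such classes, smoothing the observations first has no asymptotic advantage over a suitable randomized procedure based on the MLE, in any problem with bounded loss. This does not say that convolution with a kernel is always the suitable procedure. The randomization of Section 3 serves to compare experiments, and we do not propose it for practical use.

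Some questions remain. For $\beta>2$, sufficiency follows by inclusion of the classes, but we have not determined the order of the deficiency. Our condition (F.1) keeps $F$ away from $0$ and $1$ on the inspection interval, whereas Groeneboom, Jongbloed and Witte (2010) allow inspections up to the ends of the support. It would also be interesting to find the thresholds for convex and log-concave estimators, and for censoring with several inspection times.

## APPENDIX: TECHNICAL LEMMAS AND PROOFS

We begin in the setting of Theorem 3.2, allowing any $\beta\in(1,2]$ in the first lemma. Define

$$M_n(I)=\frac1n\sum_{u_i\in I}\{\Delta_i-p(u_i)\},\qquad D_n(x)=\frac1n\sum_{u_i\le x}\{\Delta_i-\hat p(u_i)\}.$$

Then $D_n\ge0$, and $D_n$ vanishes at $0$, at $1$ and just before each jump of $\hat p$. By Hoeffding's inequality and a union bound, with high probability

$$|M_n(I)|\le\ell\sqrt{\mathbb U_n(I)/n}\quad\text{for all intervals }I.\tag{A.1}$$

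In particular, (A.1) implies $|\hat p-p|\le2\ell$. The first lemma collects bounds of a familiar type, in the uniform form that we need.

LEMMA A.1. *Assume* (D.1) *and (A.1), and let $d(u)=u\wedge(1-u)$. Then:*

(i) $|\hat p(u)-p(u)|\le\ell^4\{n^{-1/3}\vee(nd(u))^{-1/2}\}$ *for all $u$.*

(ii) *Every subinterval of $[0,1]$ of length $w/2$ contains a jump of $\hat p$.*

(iii) $\|D_n\|_\infty=O_*(n^{-2/3})$.

(iv) *If $0\le z-y\le1/m$, then*

$$\int_y^z(\hat p-p)=M_n((y,z])-D_n(z)+D_n(y)+O_*(1/n).$$

PROOF. Part (i) is trivial if $d(u)<4\ell^4/n$. Otherwise, let $s=d(u)\wedge n^{-1/3}$. By (D.1), each of $[u-s,u]$ and $(u,u+s]$ contains at least $ns/2$ design points. In (2.1), take for $l$ the last index in the second interval to get an upper bound. Take for $k$ the first index in the first interval to get a lower bound. This gives $|\hat p(u)-p(u)|\le Ls+\ell\sqrt{2/(ns)}$, and (i) follows.

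On the middle half of an interval of length $w/2$, the function $p$ increases by at least $w/(4L)$, while $\hat p-p=o(w)$ by (i). This proves (ii).

On an interval $B$ spanned by a block, $\hat p$ equals the mean of the $p(u_i)$ plus $M_n(B)/\mathbb U_n(B)$. So on $B$,

$$D_n\le2\sup_{I\subset B}|M_n(I)|+L|B|\,\mathbb U_n(B).$$

Since $|B|\le w$, (iii) follows.

The identity in (iv) is exact if the integral is taken with respect to $\mathbb U_n$. It remains to bound the integrals over $(y,z]$ of the monotone functions $\hat p-p(y)$ and $p-p(y)$ with respect to the difference between $\mathbb U_n$ and Lebesgue measure. We integrate over their level sets, which are intervals. By (D.1), levels $|x|\le2L/m$ contribute $O(\ell^2\tau/m)=O_*(1/n)$. Higher levels occur only for $\hat p$, and only up to $3\ell$. By (i), the set for such a level $x$ has length $O(\ell^8/(nx^2))$. Its discrepancy is therefore $O(\ell^6/(n|x|))$, and the integral over these levels is $O(\ell^7/n)$. $\square$

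LEMMA A.2. *There is a Brownian motion $W$ satisfying Lemma* 3.3(a) *such that, with high probability,*

$$M_n(I)/\sigma(x)=n^{-1/2}W(I)+O_*(1/n)$$

*for all $x\in[0,1]$ and all intervals $I\subset[x-1/m,x+1/m]\cap[0,1]$.*

PROOF. We carry out the construction independently on each third. The variables $\zeta_i=\{\Delta_i-p(u_i)\}/\sigma(u_i)$ are independent, centered and bounded, with unit variance. By Sakhanenko (1984), at most $n$ such variables can be coupled with independent standard normal variables $\zeta_i'$ so that

$$\mathrm E\exp\Big\{c\max_k\Big|\sum_{i\le k}(\zeta_i-\zeta_i')\Big|\Big\}\le Cn,$$

where $c$ and $C$ depend only on the bound. Put $X(I)=n^{-1/2}\sum_{u_i\in I}\zeta_i'$. With high probability, $\int_I\sigma^{-1}dM_n=n^{-1/2}X(I)+O(\ell^2/n)$ for all subintervals $I$ of all thirds.

Bisect the third repeatedly, until the lengths lie between $\ell^5/n$ and $2\ell^5/n$. For a bisected interval $I$ with left half $I'$, write

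$$X(I')=\pi_IX(I)+\{\mathbb U_n(I)\pi_I(1-\pi_I)\}^{1/2}Z_I,\qquad\pi_I=\mathbb U_n(I')/\mathbb U_n(I).$$

The $Z_I$ are independent standard normal variables, independent of the value of $X$ on the whole third. For the whole third, set $W(I)=\{|I|/\mathbb U_n(I)\}^{1/2}X(I)$. Then define recursively

$$W(I')=\tfrac12W(I)+\tfrac12|I|^{1/2}Z_I,$$

and fill in the smallest intervals with independent bridges. This yields a Brownian motion.

By (D.1), both $\pi_I-\frac12$ and $\mathbb U_n(I)/|I|-1$ are $O(\ell^2/\sqrt{n|I|})$. With high probability, all the standardized normal variables involved are bounded by $\ell$. Then, for either half $I''$ of $I$,

$$|(X-W)(I'')|\le\tfrac12|(X-W)(I)|+C\ell^3/\sqrt n.$$

Hence $X-W=O(\ell^3/\sqrt n)$ on all the dyadic intervals. On subintervals of the smallest ones, $X$ and $W$ are both $O(\ell^4/\sqrt n)$ with high probability. It follows that $X-W=O(\ell^4/\sqrt n)$ on every subinterval of the third.

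Finally, $1/\sigma$ is Lipschitz. By summation by parts and (A.1), $\int_I\sigma^{-1}dM_n-M_n(I)/\sigma(x)=O(\ell\tau/m)=O_*(1/n)$. $\square$

PROOF OF LEMMA 3.3. Take $W$ from Lemma A.2, and fix a site $y=y_{j,k}$. For real $c$ and $|u|\le w$, let

$$\Phi_c(u)=\int_y^{y+u}dM_n+\int_y^{y+u}(p-c)\,d\mathbb U_n=D_n(y+u)-D_n(y)+\int_y^{y+u}(\hat p-c)\,d\mathbb U_n.$$

The integrals are oriented and are taken over left-open intervals.

For $c=\hat p(y)$, the last integral is nonnegative, so $\inf\Phi_c\ge-D_n(y)$. By Lemma A.1(ii), $D_n$ has zeros $y_-\le y\le y_+$ within distance $w$ of $y$, such that $\hat p=\hat p(y)$ at all design points in $(y_-,y_+]$. For any $c$, the last integral is nonpositive at one of these two zeros. Thus $\inf\Phi_c\le-D_n(y)$, and

$$-D_n(y)=\sup_c\inf_{|u|\le w}\Phi_c(u),\tag{A.2}$$

where $c$ may range over any set containing $\hat p(y)$.

Let $s=n^{-1/2}\{W(y+2w)-W(y-2w)\}/(4w)$. With high probability, $|s|\le\ell/\sqrt{nw}=o(w)$ at all sites. Also $\hat p(y)-p(y)=o(w)$. So in (A.2) we may take $c=p(y)+\sigma(y)(a+s)$ with $|a|\le w$. For such $c$, Lemma A.2, (D.1) and the Hölder continuity of $p'$ and $\theta'$ give

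$$\Phi_c(u)/\sigma(y)=n^{-1/2}\{B_y(u)-B_y(0)\}+\tfrac12b_ju^2-au+O_*(\varepsilon_n),$$

uniformly in $a$ and $u$. Therefore

$$-D_n(y)/\sigma(y)=\xi(y)+n^{-1/2}\{\bar W(y)-W(y)\}+O_*(\varepsilon_n).\tag{A.3}$$

This also holds, trivially, at $y=0$ and $y=1$.

Now let $I=(y,z]$ be as in (b), so that $v\le|I|\le1/m$. By Lemma A.1(iii) and (iv), the mean of $\hat p$ over $I$ is $p(y)+O_*(n^{-1/3})$. The same holds for every value of $p$ on $I$. A Taylor expansion of $\Psi$ at $p(y)$ gives

$$Y(I)=\int_I\theta+\frac1{\sigma(y)}\int_I(\hat p-p)+O_*(1/n).$$

Insert Lemma A.1(iv), Lemma A.2 and (A.3). Since $D_n(z)\{\sigma(z)^{-1}-\sigma(y)^{-1}\}=O_*(1/n)$, we obtain (3.4).

For (c), let $\hat p_j$ be the MLE computed from the responses up to time $x_j+w$. Cutting off a diagram at or beyond a vertex of its convex minorant does not change the minorant to the left of that vertex. So Lemma A.1(ii) implies that $\hat p_j=\hat p$ on $[0,x_j]$. Define $e_j$ as the remainder in (3.4) for $I_j$, computed with $\hat p_j$ in place of $\hat p$. Replace it by zero if it exceeds the bound in (b). $\square$

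PROOF OF LEMMA 3.4. We write $\|\cdot\|_1$ for the variation norm of a signed measure, $\phi$ for the standard normal density, and $\mathbf 1$ for the unit mass at zero.

For $b\in\mathbb R$, let $\mu_b$ be the law of $\xi/\tau$, with slope $b$, after clipping to $[-n^{-\gamma},n^{-\gamma}]$. If $b\ge0$, then $|\xi|/\tau\le\sqrt m\|B_y\|_\infty$. Since $\sqrt{mw}\sim n^{-3\gamma/2}$, clipping then occurs with probability $O(1/n)$.

The function $u^2/2$ on $[-w,w]$ can be extended to a function that vanishes at $\pm2w$ and whose derivative has squared $L_2$-norm $O(w^3)$. By the Cameron–Martin formula, $\mu_b$ is thus the image, under a fixed map, of a Gaussian shift family. The likelihood ratios of this family are $\exp(b\lambda'Z-b^2\lambda'^2/2)$, where $Z$ is standard normal and $\lambda'\le C\lambda$. Hence $b\mapsto\mu_b$ is infinitely differentiable in the variation norm, with $\|\partial_b^k\mu_b\|_1\le C_k\lambda^k$.

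Define

$$\rho_b=\sum_{r=0}^R(\mathbf 1-\mu_b)^{*r},\qquad\rho[\mathbf a]=\sum_{k=0}^R\frac{\partial_b^k\rho_b|_{b=a_0}}{k!}\prod_{l=1}^k(a_l-a_0).$$

These signed measures have total mass one and are supported in $[-Rn^{-\gamma},Rn^{-\gamma}]$. By Leibniz' rule, $\|\partial_b^k\rho_b\|_1\le C\lambda^k$ for $k\le R+1$. So on the convex set $\mathcal B$, the measure $\rho[\mathbf a]$ has bounded norm and is $C\lambda$-Lipschitz in $\mathbf a$. For $\mathbf a\in\mathcal B$ and $|z|\le\ell$,

$$\frac{(\rho[\mathbf a]*\phi)(z)}{\phi(z)}=\int e^{zx-x^2/2}\rho[\mathbf a](dx)=1+O(\ell n^{-\gamma}).$$

This ratio is also $C\lambda$-Lipschitz in $\mathbf a$.

For $\mathbf a\in\mathcal B$, let $\nu[\mathbf a]$ be the restriction of $\rho[\mathbf a]*\phi$ to $[-\ell,\ell]$, normalized to have integral one. For $\mathbf a\notin\mathcal B$, let $\nu[\mathbf a]=\phi$. Part (a) follows from the bounds on the ratio. The normal tail bound gives $\|\nu[\mathbf a]-\rho[\mathbf a]*\phi\|_1=O(1/n)$ on $\mathcal B$.

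We turn to (b). By (3.5), $P(\mathbf b^*\notin\mathcal B)=O(n^{-2})$ and $\mathrm E\|\rho[\mathbf b^*]\|_1^2=O(1)$. The Cauchy–Schwarz inequality therefore gives

$$\|\mathrm E\nu[\mathbf b^*]-\mathrm E\rho[\mathbf b^*]*\phi\|_1=O(1/n).$$

The coordinates of $\mathbf b^*$ are independent with mean $b$. So $\mathrm E(\rho[\mathbf b^*]\mid b_0^*)$ is the Taylor polynomial of degree $R$ for $\rho_b$, expanded at $b_0^*$. Consequently,

$$\|\mathrm E\rho[\mathbf b^*]-\rho_b\|_1\le C\lambda^{R+1}\mathrm E|b_0^*-b|^{R+1}\le Cn^{-3\gamma(R+1)/2}=O(1/n).$$

Thus the law of $\xi/\tau+V$ is within $O(1/n)$ of

$$\mu_b*\rho_b*\phi=\phi-(\mathbf 1-\mu_b)^{*(R+1)}*\phi.$$

For any smooth $\chi$, we have $\|(\mathbf 1-\mu_b)*\chi\|_1\le n^{-\gamma}\|\chi'\|_1$. Iterating, the last term has norm at most $n^{-\gamma(R+1)}\|\phi^{(R+1)}\|_1=O(1/n)$. $\square$

PROOF OF LEMMA 3.5. Call the normal vector $Y$, and let $\Sigma=\mathbf I+\kappa\mathbf L$. Define $\mathcal A:L_2[0,1]\to\mathbb R^m$ by $(\mathcal A\chi)_j=\sqrt m\int_{I_j}\chi$, so that $\|\mathcal A\|\le1$. Let $\varphi_0=1$ and $\varphi_k(t)=\sqrt2\cos(\pi kt)$. The vectors

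$$c_k=m^{-1/2}\big(\varphi_k((j-\tfrac12)/m)\big)_{j\le m},\qquad0\le k<m,$$

form an orthonormal basis of $\mathbb R^m$. With $t_k=\pi k/(2m)$, direct computation gives

$$\mathbf Lc_k=4\sin^2(t_k)\,c_k,\qquad\mathcal A\varphi_k=\frac{\sin t_k}{t_k}c_k,$$

where the last factor is $1$ for $k=0$. Let $\mathcal J$ be the isometry that sends $c_k$ to $\varphi_k$.

Form $\mathcal J\Sigma^{-1/2}\sqrt m\,Y$, and adjoin independent $\mathcal N(0,1/n)$ coefficients for the $\varphi_k$ with $k\ge m$. The result is exactly a white noise observation of the form (3.1), with drift $\theta-\mathcal E\theta$. Here $\mathcal E=\mathrm{id}-\mathcal J\Sigma^{-1/2}\mathcal A$.

We have $\|\mathcal E\|\le2$. For $k<m$, $\mathcal E\varphi_k$ equals $\varphi_k$ times a number that is $O(k^2/m^2)$. Extend $\chi$ to an even function with period two. Then

$$\|\mathcal E\chi\|_2^2\le C\sum_k\Big(1\wedge\frac{k^4}{m^4}\Big)\langle\chi,\varphi_k\rangle^2\le C\sup_{0<s\le1/m}\|\chi(\cdot+s)-2\chi+\chi(\cdot-s)\|_2^2.\tag{A.4}$$

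The second inequality follows from Parseval's identity, by averaging $\sin^4(\pi ks/2)$ over $s\in[0,1/m]$.

A correction is needed at the boundary. Let $q_0(t)=t-t^2/2$, $q_1(t)=t^2/2$ and $\theta^\circ=\theta-\theta'(0)q_0-\theta'(1)q_1$. The derivative of $\theta^\circ$ vanishes at $0$ and $1$, so the extension of $\theta^\circ$ is Hölder of order $\beta$. By (A.4),

$$\|\mathcal E\theta^\circ\|_2=O(m^{-\beta}),\qquad\|\mathcal Eq_0\|_2+\|\mathcal Eq_1\|_2=O(m^{-3/2}).$$

Let $k_0=\lceil mn^{-1/5}\rceil$ and $h=k_0/m$. Estimate $\theta'(0)$ by

$$\hat d_0=h^{-2}\Big(\sum_{k_0<j\le2k_0}Y_j-\sum_{j\le k_0}Y_j\Big),$$

and $\theta'(1)$ by the analogous $\hat d_1$. These estimators have bias $O(h^{\beta-1})$ and standard deviation $O((nh^3)^{-1/2})=O(n^{-1/5})$.

Add $\hat d_0\mathcal Eq_0+\hat d_1\mathcal Eq_1$ to the drift. In the basis $(\varphi_k)$, the output has the form $\theta+\mu+n^{-1/2}(\mathrm{id}+\mathcal R)\zeta$. Here $\zeta$ is a standard normal sequence, $\mu$ is deterministic, and $\mathcal R$ has rank at most two. Since $\sqrt n\,m^{-3/2}=O_*(1)$,

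$$\sqrt n\|\mu\|_2=O_*(r_n+n^{-(\beta-1)/5}),\qquad\|\mathcal R\|_{\rm HS}=O_*(n^{-1/5}).$$

By the formula for the Kullback–Leibler divergence between normal laws, the total variation distance to (3.1) is at most a constant times the sum of these two quantities. This sum is $O_*(r_n)$, because $(\beta-1)/5\ge\beta/3-1/2$ for $\beta\le2$. $\square$

The next lemma was used to pass from deterministic to random inspection times.

LEMMA A.3. *Let $U_{(1)}<\dots<U_{(n)}$ be uniform order statistics. With high probability they satisfy* (D.1), *and they determine an increasing bijection $H$ of $[0,1]$ with*

$$\|H'-1\|_\infty+\|H''\|_\infty=o(1),\qquad\max_i|H(i/n)-U_{(i)}|=O(n^{-2/3}\ell^2).$$

*Moreover, the image under $H^{-1}$ of a second uniform sample of size $n$ satisfies* (D.1) *with high probability.*

PROOF. Bernstein's inequality and a union bound over intervals with endpoints on the grid $i/n$ give (D.1), even with $C\ell$ in place of $\ell^2$.

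Let $q$ be the piecewise linear function with $q(i/n)=U_{(i)}-i/n$ for $0<i<n$ and $q(0)=q(1)=0$. A sum of $k$ consecutive spacings has the law of $U_{(k)}$. So Bernstein's inequality also gives, with high probability,

$$|q(u)-q(u')|\le C\ell\sqrt{|u-u'|/n}\quad\text{for all }u,u'.\tag{A.5}$$

Extend $q$ to an odd function with period two. Put $H(u)=u+(k_s*q)(u)$, with $s=n^{-1/3}\ell$ and the kernel $k$ of Section 4. Then $H(0)=0$ and $H(1)=1$. By (A.5), the functions $k_s*q-q$, $s(H'-1)$ and $s^2H''$ are all $O(\ell\sqrt{s/n})$. Together with $1-U_{(n)}=O(\ell/n)$, this gives the stated bounds.

Convolution preserves (A.5), so $\big||H(I)|-|I|\big|\le C\ell\sqrt{|I|/n}$. Also $|H(I)|\le2|I|$. The last assertion follows by applying the first sentence of the proof to the second sample and the intervals $H(I)$. $\square$

PROOF OF LEMMA 5.1. Fix $\eta'>0$. By (5.1), $\mathrm E\Lambda$ differs from its chord over a cell by $O(N^2/n)=O(\epsilon^{3/2}\sqrt N)$. Kolmogorov's inequality allows us to choose $A$ so that each cell is calm with probability at least $1-\eta'$, for all $\epsilon\le1$.

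Suppose that $\Lambda(k)-\bar C(k)\le A\sqrt N$ at an end $k$ of a nonexceptional cell. By the convexity of $\bar C$,

$$\Lambda(k+lN)-2\Lambda(k)+\Lambda(k-lN)\ge-2A\sqrt N,\qquad l=1,\dots,l_0.\tag{A.6}$$

As a function of $l$, the left-hand side divided by $\sqrt N$ has independent increments. Their means are $O(l_0\epsilon^{3/2})$. Their variances are $2p_k(1-p_k)+o(1)$, where $2p_k(1-p_k)\ge1/L$.

Let $\epsilon$ be so small that the absolute values of these means sum to at most one. By the central limit theorem, the probability of (A.6) is then at most $o(1)$ plus the probability that a standard normal random walk stays above $-(2A+1)\sqrt L$ for $l_0$ steps. The latter tends to zero as $l_0\to\infty$. Choosing first $l_0$ and then $\epsilon_0$, we obtain

$$P(c\text{ is not hidden})\le3\eta'.$$

Let $\Sigma_c$ be the sum of the responses in $c$. Compare the law of the cell with the law under which all $p_i$, $i\in c$, are replaced by one of them. By (5.1), their Hellinger distance is $O(N^{3/2}/n)=O(\epsilon^{3/2})$. Under the second law the responses are exchangeable. Since $\sum a_i=0$, the conditional mean of $X_c$ given $\Sigma_c$ is then $-\sum a_ip_i=O(\epsilon^{3/2}\sqrt N)$. Under both laws, $X_c$ has second moment $O(N)$. The Cauchy–Schwarz inequality now gives $\mathrm E\{X_c\chi(\Sigma_c)\}=O(\epsilon^{3/2}\sqrt N)$ for all $|\chi|\le1$. That is,

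$$\mathrm E|\mathrm E(X_c\mid\Sigma_c)|=O(\epsilon^{3/2}\sqrt N).$$

If $c$ is not hidden, then $\mathrm E(X_c\mid S^+)=X_c$. If $c$ is hidden, it equals $\mathrm E(X_c\mid\Sigma_c,\ c\text{ calm})$. Therefore

$$\begin{aligned}\mathrm E|\mathrm E(X_c\mid S^+)|&\le\mathrm E|X_c|1_{\{c\text{ not hidden}\}}+\mathrm E|\mathrm E(X_c1_{\{c\text{ calm}\}}\mid\Sigma_c)|\\&\le2\,\mathrm E|X_c|1_{\{c\text{ not hidden}\}}+\mathrm E|\mathrm E(X_c\mid\Sigma_c)|\\&\le C\sqrt N\big(\sqrt{\eta'}+\epsilon^{3/2}\big).\end{aligned}$$

The fourth moment of $\mathrm E(X_c\mid S^+)$ is at most $\mathrm EX_c^4=O(N^2)$. By Hölder's inequality, its second moment is at most $CN(\sqrt{\eta'}+\epsilon^{3/2})^{2/3}$, with $C$ depending only on $L$. Taking $\eta'$ and $\epsilon_0$ small enough completes the proof. $\square$
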